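\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\U}{\mathbf U}
\newcommand{\HH}{\mathbf H}
\newcommand{\E}{\mathcal E}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Free boundaries on rough supports]{Minimal surfaces with a free boundary on a Lipschitz or Dini smooth support}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53A10; Secondary 49Q05, 58E20, 30C35}
\keywords{Minimal surfaces, free boundary, length of the trace, Kellogg's theorem, Dini smooth}

\begin{abstract}
Let $X$ be a surface which minimizes the Dirichlet integral while a part of its boundary is free to move on a set $S\subset\R^N$. We prove that if $S$ is a Lipschitz hypersurface, then the free trace of $X$ has locally finite length, and we find the best H\"older exponent of $X$. In higher codimension the same is true for Lipschitz constants $L<1$, whereas for every $L>1$ the trace can be nowhere rectifiable. If $S$ is Dini smooth, of any codimension, then $X$ is $C^1$ up to the boundary, and if $S\in C^{1,\alpha}$, then $X\in C^{1,\alpha}$. The Dini condition cannot be weakened. This is the Kellogg--Warschawski theorem for the free boundary problem, where the classical theory requires $S\in C^2$.
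\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

\subsection{Surfaces with a free boundary}
We write $z=x+iy$ and $\HH=\{y>0\}$, and put
$$\U_r=\{|z|<r\},\qquad \U_r^+=\U_r\cap\HH,\qquad I_r=(-r,r).$$
The index is dropped when $r=1$. The Dirichlet integral, or energy, of a mapping $X$ over a domain $D$ is $\E(X,D)=\int_D|\nabla X|^2$.

Let $S\subset\R^N$ be closed. A mapping $X\in W^{1,2}(\U^+,\R^N)$ is \emph{supported} by $S$ if $X(x)\in S$ for almost every $x\in I$. It is a \emph{minimizer} for $S$ if, in addition, $\E(X,\U^+)\le\E(Y,\U^+)$ for every $Y$ which is supported by $S$ and agrees with $X$ on the semicircle $\partial\U^+\setminus I$. The restriction $X|_I$ is the \emph{free trace}. Minimizers on other half-discs with centre on $\R$ are defined in the same way, and the property passes to smaller half-discs.

A minimizer is harmonic. Hence
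$$X':=X_x-iX_y$$
is a holomorphic mapping into $\C^N$, and $|X'|=|\nabla X|$. We use the bilinear product $A\cdot B=\sum A_jB_j$ in $\C^N$. If the function $X'\cdot X'$ vanishes identically, then $X$ is conformal, that is, a branched minimal surface. Our positive results hold with or without conformality.

\subsection{Supporting sets}
The set $S$ satisfies a \emph{chord-arc condition} with constants $B,\delta_0$ if any $p,p'\in S$ with $|p-p'|\le\delta_0$ are joined in $S$ by a curve of length at most $B|p-p'|$.

Let $N=m+k$ with $m,k\ge1$, and let $L>0$. We call $S$ an \emph{$L$-Lipschitz graph near $p\in S$}, of dimension $m$ and codimension $k$, if after a rigid motion taking $p$ to $0$ we have
\begin{equation}\label{graph}
S\cap V=\{(\xi,\varphi(\xi)):\xi\in\R^m,\ |\xi|<2\rho\}.
\end{equation}
Here $V$ is an open neighbourhood of $0$ and $\varphi$ is an $L$-Lipschitz mapping into $\R^k$. A \emph{Lipschitz submanifold} is a set which has such a representation near each of its points, with $L$ depending on the point. Compact Lipschitz submanifolds satisfy a chord-arc condition.

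A \emph{modulus} is a concave nondecreasing continuous function $\omega\not\equiv0$ on $[0,\infty)$ with $\omega(0)=0$. We call $S$ \emph{Dini smooth near $p$}, with modulus $\omega$, if \eqref{graph} holds with $\varphi\in C^1$, $D\varphi(0)=0$ and
\begin{equation}\label{dini}
|D\varphi(\xi)-D\varphi(\xi')|\le\omega(|\xi-\xi'|),\qquad \int_0^1\frac{\omega(t)}t\,dt<\infty .
\end{equation}
In this case the function
$$\omega^*(s)=\int_0^s\frac{\omega(t)}t\,dt+s\int_s^1\frac{\omega(t)}{t^2}\,dt$$
tends to $0$ with $s$. For $\omega(t)=t^\alpha$, $0<\alpha<1$, we have $\omega^*(s)\le Cs^\alpha$.

\subsection{Background}
For a minimal surface spanning a fixed Jordan curve, the boundary theory is as precise as it is for conformal mappings. A rectifiable curve is parametrized absolutely continuously (Tsuji \cite{Ts}). A $C^{1,\alpha}$ curve gives a $C^{1,\alpha}$ surface (Nitsche \cite{N69}), and a Dini smooth curve gives a $C^1$ surface (Warschawski \cite{W}, Lesley \cite{Le}).

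The free boundary problem was solved by Courant \cite{Co} for very general sets $S$. Here the trace is unknown, and it need not even be a curve. Its regularity has been studied since Lewy \cite{Lw} treated analytic supports; the book \cite{DHT} gives a full account. The results fall into two groups.

Under a chord-arc condition minimizers are H\"older continuous (Nitsche \cite{N70}, Goldhorn and Hildebrandt \cite{GH}; see \cite[Section~2.5]{DHT}). This says nothing about the length of the trace.

Differentiability has been obtained under assumptions on the curvature of $S$. We refer to J\"ager \cite{Ja}, Nitsche \cite{N76}, Gr\"uter, Hildebrandt and Nitsche \cite{GHN}, Dziuk \cite{Dz}, Jost \cite{Jo} and Ye \cite{Ye}. The outcome of these works is that $S\in C^2$ implies $X\in C^{1,\alpha}$, even for stationary surfaces. The nonlocal approach of Da Lio and Pigati \cite{DP} also starts from $S\in C^2$. Likewise, the estimates for the length of the trace, which go back to Hildebrandt and Nitsche \cite{HN} (see \cite[Section~4.6]{DHT}), involve a bound for the curvature. Piecewise smooth supports have been treated by Hildebrandt and Sauvigny \cite{HS} and M\"uller \cite{Mu}, and for varifolds by Edelen and Li \cite{EL}.

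Two questions lie between these groups. Does the trace on a Lipschitz support have finite length? Does Kellogg's theorem hold at a free boundary? To our knowledge neither has been answered, even for general $C^{1,\alpha}$ surfaces in $\R^3$. The first variation of $X$ is not directly available for such supports, since composition with the tangent plane of $S$ does not preserve $W^{1,2}$. Moreover $X$ may cross $S$, and it may approach $S$ from either side.

\subsection{New results}
Our main theorem answers both questions.

\begin{theorem}\label{main}
Let $S\subset\R^N$ be a closed set satisfying a chord-arc condition, let $X$ be a minimizer for $S$, and let $x_0\in I$.
\begin{enumerate}
\item[(a)] Suppose that $S$ is an $L$-Lipschitz graph near $X(x_0)$, and that
\begin{equation}\label{hyp}
k=1,\quad\text{or}\quad m=1,\quad\text{or}\quad L<1 .
\end{equation}
Put $a=\frac2\pi\arctan L$. Then there are $r,C>0$ such that
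\begin{equation}\label{grad}
|\nabla X(x+iy)|\le Cy^{-a}\quad\text{in }x_0+\U_r^+,
\end{equation}
and $X$ is H\"older continuous there with exponent $1-a$. The free trace is absolutely continuous on $x_0+I_r$, and
\begin{equation}\label{length}
\int_A|X_x|\,dx\le C|A|^{1-a}\quad\text{for every measurable }A\subset x_0+I_r .
\end{equation}
\item[(b)] Suppose that $S$ is Dini smooth near $X(x_0)$ with modulus $\omega$; here $m$ and $k$ are arbitrary. Then there are $r,C>0$ such that $X\in C^1(x_0+\overline{\U_r^+})$ and
\begin{equation}\label{kellogg}
|\nabla X(z)-\nabla X(z')|\le C\omega^*(|z-z'|),\qquad z,z'\in x_0+\overline{\U_r^+}.
\end{equation}
On $x_0+I_r$ the vector $X_y$ is orthogonal to $S$.
\end{enumerate}
\end{theorem}

Let $J$ be an open arc of $\partial\U$, or the whole circle. We say that $X\in W^{1,2}(\U,\R^N)$, with $X\in S$ a.e.\ on $J$, is a \emph{relative minimum} if it has least energy among all mappings in a $W^{1,2}$ neighbourhood of $X$ which send $J$ into $S$ and agree with $X$ on $\partial\U\setminus J$. This covers Courant's solutions, both of the partially free problem and of the free problem in a given homotopy class. Theorem~\ref{main} has the following consequence.

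\begin{theorem}\label{global}
Let $S\subset\R^N$ be a compact Lipschitz submanifold and let $X$ be a relative minimum.
\begin{enumerate}
\item[(a)] If $S$ is a hypersurface, then $X$ is absolutely continuous on compact subarcs of $J$. In particular, if $J=\partial\U$, then the closed curve $X|_{\partial\U}$ has finite length.
\item[(b)] If $S\in C^1$, then $X|_J\in W^{1,p}_{loc}(J)$ for every $p<\infty$.
\item[(c)] If $S$ is Dini smooth near each point, then $X\in C^1(\U\cup J)$ and $X$ meets $S$ orthogonally. If $S\in C^{1,\alpha}$, $0<\alpha<1$, then $X\in C^{1,\alpha}_{loc}(\U\cup J)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{global}]
Fix $\zeta\in J$ and a M\"obius mapping of $\HH$ onto $\U$ which sends $0$ to $\zeta$. Let $D$ be the image of a small half-disc $\U_r^+$. If $Y=X$ outside $D$ and $\E(Y,D)\le\E(X,D)$, then Poincar\'e's inequality gives $\|Y-X\|_{W^{1,2}(\U)}^2\le C\E(X,D)$. The right side tends to $0$ with $r$. Hence, in the new parameter, $X$ is a minimizer on $\U_r^+$ when $r$ is small.

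Now (a) and (c) follow from Theorem~\ref{main}. If $S\in C^1$, we may take $L$, and so $a$, as small as we like. Choosing $A=\{|X_x|>\lambda\}$ in \eqref{length} we get $|A|\le(C/\lambda)^{1/a}$. Thus $X_x\in L^p$ for $p<1/a$, which proves (b).
\end{proof}

The next theorem shows that Theorem~\ref{main} is sharp, and that a restriction such as \eqref{hyp} is necessary.

\begin{theorem}\label{sharp}
In each of the following cases there is a conformal minimizer $X$, which also has least area among its competitors, with the stated properties.
\begin{enumerate}
\item[(a)] For any $L>0$: $S$ is an $L$-Lipschitz graph in $\R^3$, and $|X(z)-X(0)|=|z|^{1-a}$, where $a=\frac2\pi\arctan L$.
\item[(b)] For any modulus $\omega$ with $\int_0^1\omega(t)t^{-1}dt=\infty$: $S\subset\R^3$ is the graph of a function whose gradient has modulus $\omega$, and $X$ is not Lipschitz at $0$.
\item[(c)] For any $L>1$: $S\subset\R^4$ is the graph of an $L$-Lipschitz mapping $\R^2\to\R^2$, and every subarc of the free trace has infinite length.
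\item[(d)] $S\subset\R^3$ is a topological plane satisfying a chord-arc condition, and every subarc of the free trace has infinite length.
\end{enumerate}
\end{theorem}

Example (c) extends to all $m,k\ge2$ by adding coordinates. Thus the question of finite length is decided for all $m,k,L$, except for $L=1$ with $m,k\ge2$, which we leave open. We do not treat non-minimizing surfaces on rough supports, although the a priori estimates in Section~\ref{sec3} do not use minimality.

\section{Preliminary results}

The first lemma is the known H\"older estimate \cite{N70,GH}. We recall its proof because we need uniform constants.

\begin{lemma}\label{holder}
Let $S$ satisfy a chord-arc condition with constants $B,\delta_0$, and let $X$ be a minimizer for $S$ with $\E(X,\U^+)\le E$. For each $r<1$, $X$ is H\"older continuous on $\overline{\U_r^+}$, with exponent and constant depending only on $B,\delta_0,E,r$.
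\end{lemma}

\begin{proof}
Fix $x\in I$ and let $e(t)=\E(X,x+\U_t^+)$ for $t<1-|x|$. For almost every $t$, the image of the semicircle of radius $t$ is a curve with end points in $S$, whose length $\ell$ satisfies $\ell^2\le\pi te'(t)$.

If $\ell\le\delta_0$, join the end points in $S$ by a curve of length at most $B\ell$, parametrized with constant speed on the diameter. We obtain a mapping $\gamma$ of $\partial(x+\U_t^+)$ with $t\int|\dot\gamma|^2\le Cte'(t)$. A half-disc is bi-Lipschitz equivalent to a disc, so $\gamma$ has an extension with energy at most $Ct\int|\dot\gamma|^2$. Hence $e(t)\le Cte'(t)$. If $\ell>\delta_0$, then $e(t)\le E\le\pi E\delta_0^{-2}te'(t)$.

It follows that $e(t)\le E(t/(1-|x|))^{2\mu}$ for some $\mu=\mu(B,\delta_0,E)\in(0,1)$. By the mean value property, $|\nabla X(x+iy)|\le Cy^{\mu-1}$ on compact subsets of $\U^+\cup I$, and the lemma follows by integration.
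\end{proof}

We will use the regularity theorem for smooth supports in the following form \cite{GJ,DS,HL}; see also \cite{Sc}. It does not require conformality.

\medskip
\noindent(R) \emph{If $X$ is a continuous minimizer and $S$ is a $C^\infty$ submanifold without boundary near $X(x_0)$, $x_0\in I$, then $X$ is $C^\infty$ up to $I$ near $x_0$, and $X_y$ is orthogonal to $S$ there.}
\medskip

Next comes a form of the mean value inequality of Hardy--Littlewood and Fefferman--Stein \cite{FS}.

\begin{lemma}\label{mean}
Let $s\ge0$ be continuous on $\overline{\U_r^+}$, subharmonic in $\U_r^+$ and zero on $I_r$. Then for $0<q\le1$
$$\sup_{\U_{r/2}^+}s^q\le\frac{C_q}{r^2}\int_{\U_r^+}s^q .$$
\end{lemma}

\begin{proof}
Extended by zero, $s$ is subharmonic in $\U_r$. We may assume $s\not\equiv0$. Let $(r-|z|)^2s(z)^q$ attain its maximum at $z_0$, and put $t=(r-|z_0|)/2$. On $z_0+\U_t$ we have $s^q\le4s(z_0)^q$. Therefore
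$$\pi t^2s(z_0)\le\int_{z_0+\U_t}s\le\bigl(4^{1/q}s(z_0)\bigr)^{1-q}\int_{\U_r}s^q,$$
and the maximum is at most $C_q\int s^q$.
\end{proof}

For $0<\vartheta<\pi$ let $\Sigma=\Sigma_\vartheta$ be the closed sector $\{|\arg w|\le\vartheta\}\cup\{0\}$. It is the intersection (if $\vartheta\le\pi/2$) or the union (if $\vartheta\ge\pi/2$) of two closed half-planes. Each of them contains the point $1$ at distance $\sin\vartheta$ from its boundary line. Hence
\begin{equation}\label{shift}
\dist(w+\tau,\C\setminus\Sigma)\ge\tau\sin\vartheta-\dist(w,\Sigma),\qquad w\in\C,\ \tau>0 .
\end{equation}
It is important in the next lemma that $\Sigma$ need not be convex.

\begin{lemma}\label{sector}
Let $G$ be continuous on $\overline{\U_r^+}$ and holomorphic in $\U_r^+$, and let $G(I_r)\subset\Sigma_\vartheta$. Then
$$\sup_{\U_{r/2}^+}\dist(G,\Sigma_\vartheta)\le\frac{C_\vartheta}{r^2}\int_{\U_r^+}|G| .$$
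\end{lemma}

\begin{proof}
We find $\beta\ge1$ and a continuous subharmonic function $s$ on $\C$, vanishing on $\Sigma$, such that
\begin{equation}\label{barrier}
\dist(w,\Sigma)^\beta\le s(w)\le|w|^\beta .
\end{equation}
If $\vartheta\le\pi/2$, take $\beta=1$ and the convex function $s=\dist(\cdot,\Sigma)$. If $\vartheta>\pi/2$, take $\beta=\pi/(2\pi-2\vartheta)$, and put $s(w)=\re\,(-w)^\beta$ outside $\Sigma$ and $s=0$ on $\Sigma$. For $w\notin\Sigma$ let $\phi\le\pi/(2\beta)$ be the angle between $w$ and the nearer boundary ray. Then $s(w)=|w|^\beta\sin\beta\phi\ge(|w|\sin\phi)^\beta$, which gives \eqref{barrier}.

Now apply Lemma~\ref{mean} to $s\circ G$ with $q=1/\beta$.
\end{proof}

The hypothesis \eqref{hyp} enters only through the following lemma.

\begin{lemma}\label{algebra}
Assume \eqref{hyp} and write $L=\tan\theta$, $0<\theta<\pi/2$. Let $\Pi\subset\R^m\times\R^k$ be the graph of a linear mapping of norm at most $L$. Let $T=(T_1,T_2)\in\Pi$ and $\nu=(\nu_1,\nu_2)\in\Pi^\perp$ be unit vectors, and put
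$$q=(\nu_2+iT_2)\cdot(\nu_2+iT_2).$$
Then $q\in\Sigma_{2\theta}$ and $|q|\ge c(L)>0$.
\end{lemma}

\begin{proof}
We have $|T_2|\le L|T_1|$ and $|\nu_1|\le L|\nu_2|$. Thus
$$|T_2|,\,|\nu_1|\le\sin\theta,\qquad |T_1|,\,|\nu_2|\ge\cos\theta .$$
If $k=1$, then $q$ is the square of a complex number of modulus at least $\cos\theta$, which makes an angle at most $\theta$ with the real axis. If $m=1$, the identity $(\nu+iT)\cdot(\nu+iT)=0$ gives $q=(T_1-i\nu_1)^2$, and the same argument applies. If $L<1$, then $\re q=|\nu_2|^2-|T_2|^2\ge\cos2\theta>0$. Since $|T_2|\le L|\nu_2|$, we also have
$$\re q\ge(|\nu_2|^2+|T_2|^2)\cos2\theta\ge|q|\cos2\theta .\qedhere$$
\end{proof}

\begin{lemma}\label{herglotz}
Let $H$ be continuous on $\overline{\U_{1/4}^+}$ and holomorphic inside, with $\re H>0$ and $|H(i/8)|\le h_0$. Then
$$|H(x+iy)|\le\frac{Ch_0}y\ \text{ in }\U_{1/8}^+,\qquad |\{x\in I_{1/8}:|H(x)|>\lambda\}|\le\frac{Ch_0}\lambda .$$
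\end{lemma}

\begin{proof}
Map $\U_{1/4}^+$ conformally onto $\U$, sending $i/8$ to $0$. This mapping is bi-Lipschitz on $\overline{\U_{1/8}^+}$. In the disc, the first estimate follows from the Herglotz representation. The second is Kolmogorov's weak type inequality for conjugate functions \cite[Chapter~III]{Ga}.
\end{proof}

\begin{lemma}\label{kernel}
Let $F:\overline{\U_r^+}\to\C^N$ be continuous and holomorphic inside. Assume that $|F|\le\Lambda$ and that $|\im F(t)|\le\Lambda\sigma(|t|)$ for $t\in I_r$. Then
$$|F'(iy)|\le C\Lambda\left(\frac1r+\int_0^r\frac{\sigma(t)}{t^2+y^2}\,dt\right),\qquad 0<y\le r/2 .$$
\end{lemma}

\begin{proof}
Write $\im F=h_1+h_2$, where $h_1$ is the Poisson integral in $\HH$ of the restriction of $\im F$ to $I_r$. The gradient at $z$ of the Poisson kernel has modulus $1/(\pi|t-z|^2)$, and this gives the integral term. The function $h_2$ is bounded by $2\Lambda$ and vanishes on $I_r$. By reflection, $|\nabla h_2(iy)|\le C\Lambda/r$.
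\end{proof}

The last lemma shows that \emph{every} minimizer is locally a limit of minimizers for smooth supports. In the coordinates of \eqref{graph} we write $X=(u,v)\in\R^m\times\R^k$. Let $K=\{|\xi|\le\rho\}$, let $\varphi_j\to\varphi$ be standard mollifications, and let $S_j$ be the graph of $\varphi_j$ over $K$. Note that $|D\varphi_j|\le L$ on $K$, and that $\varphi_j$ satisfies \eqref{dini} on $K$ if $\varphi$ does.

\begin{lemma}\label{approx}
Assume \eqref{graph}. Let $X$ be a minimizer for $S$ on $\U_3^+$, continuous on the closure, with values in $V$ and with $|u|\le\rho/2$. Then there are harmonic mappings $X_j\in C^\infty(\overline{\U^+})$ of uniformly bounded energy such that
$$X_j(I)\subset S_j,\qquad \partial_yX_j\perp S_j\ \text{ on }I,$$
and $X_j\to X$ uniformly on $\overline{\U^+}$.
\end{lemma}

\begin{proof}
The functions $h_j=(\varphi_j-\varphi)\circ u$ tend to $0$ uniformly, and
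$$|h_j(z)-h_j(z')|\le2L|u(z)-u(z')| .$$
By dominated convergence in the double integral which defines the $W^{1/2,2}$ norm, $h_j\to0$ in $W^{1/2,2}(\partial\U_2^+)$. So there are functions $w_j$, equal to $h_j$ on $\partial\U_2^+$, which tend to $0$ in $W^{1,2}(\U_2^+)$. The mappings $Z_j=(u,v+w_j)$ are supported by $S_j$ and converge strongly to $X$.

By the direct method there is a minimizer $X_j$ for the compact set $S_j$ on $\U_2^+$ which agrees with $Z_j$ on the semicircle. Then
$$\limsup_j\E(X_j,\U_2^+)\le\E(X,\U_2^+).$$
Let $Y$ be a weak limit of a subsequence. Since the traces converge in $L^2$, $Y$ is supported by $S$ and agrees with $X$ on the semicircle. Moreover $\E(Y,\U_2^+)\le\E(X,\U_2^+)$. Extended by $X$ to $\U_3^+$, the mapping $Y$ is therefore a minimizer, and so it is harmonic in $\U_3^+$. It coincides with $X$ on an open set. Hence $Y=X$.

The sets $S_j$ satisfy a chord-arc condition with $B=\sqrt{1+L^2}$ and $\delta_0=1$. By Lemma~\ref{holder}, $X_j\to X$ uniformly on $\overline{\U_{3/2}^+}$. In particular, for large $j$, the set $X_j(I_{3/2})$ stays away from the edge of $S_j$. The remaining assertions follow from (R).
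\end{proof}

\section{The proof of Theorem~\ref{main}}\label{sec3}

We first prove uniform estimates for smooth solutions, and then pass to the limit.

\medskip
\noindent{\bf (i) Smooth supports.}
Let $\varphi$ be smooth near the ball $K$, with $|D\varphi|\le L$ on $K$. Let $X=(u,v)\in C^1(\overline{\U^+})$ be harmonic, with $\E(X,\U^+)\le E$, where $E>0$. Assume that $X(I)$ lies in the graph of $\varphi$ over $K$, and that $X_y$ is orthogonal to this graph on $I$.

\medskip
\noindent\emph{Step 1. Estimates in terms of $L$.}
Assume \eqref{hyp}. In this step the constants depend only on $L$. Put $\theta=\arctan L$ and $\Sigma=\Sigma_{2\theta}$, so that $2\theta=\pi a<\pi$. Consider the holomorphic functions
$$\Phi=X'\cdot X',\qquad Q=-v'\cdot v'=(v_y+iv_x)\cdot(v_y+iv_x).$$
Both are bounded in modulus by $|X'|^2$. On $I$ the vector $X_x$ is tangent and $X_y$ is normal to the graph, so $\Phi$ is real there. By reflection and the mean value property,
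\begin{equation}\label{hopf}
|\Phi|\le CE\quad\text{on }I_{1/2}.
\end{equation}

At a point of $I_{1/2}$ write $X_x=\mu_1T$ and $X_y=\mu_2\nu$, where $\mu_1,\mu_2\ge0$ and $T$, $\nu$ are unit tangent and normal vectors. Then $\Phi=\mu_1^2-\mu_2^2$. With $q$ as in Lemma~\ref{algebra},
$$Q-\mu_2^2q=(\mu_2^2-\mu_1^2)|T_2|^2+2i(\mu_1-\mu_2)\mu_2\,\nu_2\cdot T_2 .$$
Since $|\mu_1-\mu_2|\mu_2\le|\Phi|$, we get $|Q-\mu_2^2q|\le3|\Phi|$. Also $|X'|^2=2\mu_2^2+\Phi$. Lemma~\ref{algebra} and \eqref{hopf} now give
\begin{equation}\label{onI}
\dist(Q,\Sigma)\le CE,\qquad |X'|^2\le C(|Q|+E)\quad\text{on }I_{1/2}.
\end{equation}
Observe that $Q$ does not change when $\nu$ is replaced by $-\nu$. For this reason it does not matter from which side $X$ meets the graph.

By \eqref{shift} there is a constant $\tau_1$ such that $Q/E+\tau_1$ maps $I_{1/2}$ into $\Sigma$. The $L^1$ norm of this function is at most $C$. By Lemma~\ref{sector}, its distance from $\Sigma$ is at most $C$ on $\overline{\U_{1/4}^+}$. Using \eqref{shift} once more, we find a constant $\tau$ such that $G=Q/E+\tau$ satisfies $\dist(G,\C\setminus\Sigma)\ge1$. In particular,
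\begin{equation}\label{G}
|G|\ge1,\qquad|\arg G|<\pi a\qquad\text{on }\overline{\U_{1/4}^+}.
\end{equation}

By \eqref{onI} and \eqref{G}, $|X'|^2\le C_1E|G|$ on $I_{1/4}$. The function
$$s=\bigl(|X'G^{-1/2}|^2-C_1E\bigr)^+$$
is thus subharmonic in $\U_{1/4}^+$ and zero on $I_{1/4}$, and its integral is at most $E$. Lemma~\ref{mean} shows that $s\le CE$ in $\U_{1/8}^+$. Put $H=G^{1/(2a)}$. We have proved that
\begin{equation}\label{major}
|X'|\le C\sqrt E\,|H|^a\quad\text{on }\overline{\U_{1/8}^+}.
\end{equation}

By \eqref{G} we have $\re H>0$. The interior estimate $|X'(i/8)|^2\le CE$ gives $|H(i/8)|\le C$. From \eqref{major} and Lemma~\ref{herglotz} we obtain
\begin{equation}\label{ap1}
|X'(x+iy)|\le C\sqrt E\,y^{-a}\quad\text{in }\U_{1/8}^+,
\end{equation}
and $|\{x\in I_{1/8}:|X'(x)|>\lambda\}|\le C(\sqrt E/\lambda)^{1/a}$. Since $a<1$, it follows that for every measurable $A\subset I_{1/8}$
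\begin{equation}\label{ap2}
\int_A|X'|\,dx\le\int_0^\infty\min\bigl\{|A|,\,C(\sqrt E/\lambda)^{1/a}\bigr\}\,d\lambda\le C\sqrt E\,|A|^{1-a}.
\end{equation}

\medskip
\noindent\emph{Step 2. A Lipschitz estimate in terms of $\omega$.}
Assume now that $L=1/2$ and that $\varphi$ satisfies \eqref{dini} on $K$. In Steps 2 and 3 the constants depend only on $N$, $\omega$ and $E$. Since $a<1/2$, \eqref{ap2} gives
\begin{equation}\label{half}
|X(x)-X(x')|\le C_2|x-x'|^{1/2},\qquad x,x'\in I_{1/8}.
\end{equation}
We will insert this bound inside the modulus of continuity, and keep the unknown Lipschitz constant outside it as a linear factor. This device is used by Kalaj \cite{Ka} for quasiconformal harmonic mappings.

For $x\in I$ let $P(x)$ be the orthogonal projection onto the normal space of the graph at $X(x)$. Then $|P(x)-P(x')|\le C\omega(|X(x)-X(x')|)$. Fix $x$ and put
$$F=(\mathrm{Id}-P(x))X'+iP(x)X'.$$
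This mapping is holomorphic, with $|F|=|X'|$ and $|F'|=|X''|$, where $X''$ is the complex derivative of $X'$. At a point $x+t\in I$ we have $P(x+t)X_x=0$ and $P(x+t)X_y=X_y$. Hence, at that point,
$$\im F=P(x)X_x-(\mathrm{Id}-P(x))X_y=\bigl(P(x)-P(x+t)\bigr)(X_x+X_y).$$
So Lemma~\ref{kernel} yields the following. If $|X'|\le\Lambda$ on $x+\overline{\U_r^+}\subset\overline{\U_{1/8}^+}$, and $\omega(|X(x+t)-X(x)|)\le\sigma(|t|)$ for $|t|<r$, then
\begin{equation}\label{second}
|X''(x+iy)|\le C\Lambda\left(\frac1r+\int_0^r\frac{\sigma(t)}{t^2+y^2}\,dt\right),\qquad0<y\le r/2 .
\end{equation}

By \eqref{half} we may take $\sigma(t)=\omega(C_2\sqrt t)$. The Dini condition gives
$$\varepsilon(R):=\int_0^R\frac{\sigma(t)}t\,dt=2\int_0^{C_2\sqrt R}\frac{\omega(t)}t\,dt\to0\quad\text{as }R\to0 .$$
Let $R,\kappa\in(0,1/8)$, and put
$$M=\max_{\overline{\U_R^+}}\,(R-|z|)|X'(z)| .$$
We may assume $M>0$. Let the maximum be attained at $z_0=x+iy$, and let $d=R-|z_0|>0$.

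If $y\ge\kappa d$, the interior estimate $|X'(x+iy)|\le C/y$ gives $M\le C/\kappa$.

If $y<\kappa d$, take $r=d/4$. The half-disc $x+\overline{\U_r^+}$ lies within distance $d/2$ of $z_0$, so $|X'|\le\Lambda:=2M/d$ on it. We integrate \eqref{second} along the segment from $z_0$ to $x+i\kappa d$, and use $\int_0^\infty(t^2+y^2)^{-1}dy=\pi/(2t)$. The result is
$$\frac Md=|X'(z_0)|\le|X'(x+i\kappa d)|+\frac{CM}d\bigl(\kappa+\varepsilon(R)\bigr).$$

Thus in both cases
$$M\le\frac C\kappa+C_3\bigl(\kappa+\varepsilon(R)\bigr)M,$$
where $C$ and $C_3$ do not depend on $\kappa$ and $R$. Fix $\kappa$ and $R$ so that $C_3(\kappa+\varepsilon(R))\le1/2$. Since $M$ is finite, we conclude that
\begin{equation}\label{lip}
|X'|\le C\quad\text{on }\overline{\U_{R/2}^+}.
\end{equation}

\medskip
\noindent\emph{Step 3. The modulus of continuity of the gradient.}
By \eqref{lip} and the concavity of $\omega$, we can now apply \eqref{second} with $|x|\le R/4$, $r=R/4$ and $\sigma=C\omega$. This gives
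$$|X''(x+iy)|\le C\Theta(y),\qquad\Theta(y)=1+\int_0^1\frac{\omega(t)}{t^2+y^2}\,dt,\qquad 0<y\le R/8 .$$
Let $z,z'\in\overline{\U_{R/32}^+}$ and $s=|z-z'|$. Integrate $X''$ along the polygon with vertices $z$, $z+is$, $z'+is$, $z'$. Since $\Theta$ is decreasing,
\begin{equation}\label{ap3}
\begin{split}
|X'(z)-X'(z')|&\le C\int_0^s\Theta(y)\,dy\\
&=Cs+C\int_0^1\frac{\omega(t)}t\arctan\frac st\,dt\le C\omega^*(s).
\end{split}
\end{equation}
In the last inequality we used that $\omega(t)\ge\omega(1)t$ for $t\le1$.

\medskip
\noindent{\bf (ii) General supports.}
Let $X$ be as in the theorem. By Lemma~\ref{holder} it is continuous on $\U^+\cup I$. We use the coordinates of \eqref{graph} at $X(x_0)$. In case (b) we first decrease $\rho$ so that $|D\varphi|\le1/2$. After a translation and a dilation of the variable $z$, we may assume that $x_0=0$ and that the hypotheses of Lemma~\ref{approx} hold. The mappings $X_j$ of that lemma satisfy the assumptions of (i), with $L$, $E$ and $\omega$ independent of $j$.

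In case (a), the estimate \eqref{ap1} passes to the limit and gives \eqref{grad}. Integrating it along the polygons of Step~3, we see that $X$ is H\"older continuous with exponent $1-a$ on $\overline{\U_{1/32}^+}$. Let $(x_i,x_i')$ be finitely many disjoint subintervals of $I_{1/8}$, of total length $\ell$. By \eqref{ap2},
$$\sum_i|X(x_i')-X(x_i)|=\lim_{j\to\infty}\sum_i|X_j(x_i')-X_j(x_i)|\le C\sqrt E\,\ell^{1-a}.$$
So the trace is absolutely continuous, and \eqref{length} holds for finite unions of intervals. By approximation it holds for all measurable sets.

In case (b), the estimates \eqref{lip} and \eqref{ap3} and the Arzel\`a--Ascoli theorem show that $X_j\to X$ in $C^1(\overline{\U_{R/32}^+})$. This gives \eqref{kellogg}. Since $D\varphi_j\to D\varphi$ uniformly on $K$, the orthogonality condition also passes to the limit. Theorem~\ref{main} is proved.\qed

\section{The proof of Theorem~\ref{sharp}}

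All four surfaces are plane domains. Their minimality follows from one lemma.

\begin{lemma}\label{flat}
Let $\Pi\subset\R^N$ be a two-dimensional plane, identified with $\C$ by a similarity. Let $\Omega\subset\Pi$ be a domain of infinite area, and let $f:\overline\HH\to\overline\Omega$ be a homeomorphism which maps $\HH$ conformally onto $\Omega$. Assume that the closed set $S$ contains $f(I)$, and that the orthogonal projection of $S$ onto $\Pi$ does not meet $\Omega$. Then $f|_{\U^+}$ is a minimizer for $S$, and it has least area among its competitors.
\end{lemma}

\begin{proof}
After a dilation of $\R^N$ the identification is an isometry. We have $\E(f,\U^+)=2|f(\U^+)|<\infty$. Let $Y$ be a competitor and let $h$ be its projection onto $\Pi$. Then $h=f$ on the semicircle, and $h\notin\Omega$ a.e.\ on $I$. The Jacobian of $h$ satisfies $|J_h|\le|Y_x\wedge Y_y|\le\frac12|\nabla Y|^2$. So it suffices to prove that $\int|J_h|\ge|f(\U^+)|$.

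Let $\eta_1\in C_c^\infty(f(\U^+))$ with $0\le\eta_1\le1$. Since $\Omega$ has infinite area, there is $\eta_2\in C_c^\infty(\Omega\setminus f(\overline{\U^+}))$ with $0\le\eta_2\le1$ and $\int\eta_2=\int\eta_1$. The function $\eta=\eta_1-\eta_2$ has integral zero, and $\Omega$ is connected. Therefore $\eta\,d\xi_1\wedge d\xi_2$ is the differential of a form with compact support in $\Omega$, and we can write
$$\eta\,d\xi_1\wedge d\xi_2=da_1\wedge db_1+da_2\wedge db_2,\qquad a_i,b_i\in C_c^\infty(\Omega).$$
The functions $a_i\circ h$ and $a_i\circ f$ have the same trace on all of $\partial\U^+$, because both vanish on $I$. The same holds for $b_i$. The integral of the Jacobian of a $W^{1,2}$ mapping depends only on its trace. Hence
$$\int_{\U^+}|J_h|\ge\int_{\U^+}\eta(h)J_h=\int_{\U^+}\eta(f)J_f=\int\eta_1 .$$
Let $\eta_1$ increase to the indicator function of $f(\U^+)$.
\end{proof}

\subsection*{Proof of (a)}
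Let $S=\{\xi_3=L|\xi_1|\}$, and let $\Pi$ be the $(\xi_1,\xi_3)$-plane. With $\theta=\arctan L$, the function $f(z)=e^{i\theta}z^{1-a}$ maps $\HH$ onto $\{\im w>L|\re w|\}$. Apply Lemma~\ref{flat}.

\subsection*{Proof of (b)}
Put $\varphi(t)=\frac12\int_0^{|t|}\omega(\min\{s,1\})\,ds$. This function is convex and Lipschitz, and $\varphi'$ has modulus $\omega$. Let $S=\{\xi_3=\varphi(\xi_1)\}$ and let $\Pi$ be as in (a). Let $f$ map $\HH$ conformally onto $\Omega=\{\im w>\varphi(\re w)\}$, with $f(0)=0$ and $f(\infty)=\infty$. Lemma~\ref{flat} applies.

If $l$ is an affine function which is positive on $\Omega$ and has unit gradient, then Harnack's inequality gives $l(f(z))\ge cy\,l(f(i))$ in $\U^+$. Since $\Omega$ is convex, we get $\dist(f(z),\partial\Omega)\ge cy$, and by Koebe's theorem $|f'|\ge c>0$ in $\U^+$. So $f^{-1}$ is Lipschitz on the convex set $\Omega\cap\U_\epsilon$ for some $\epsilon>0$. Thus, for small real $t$, we have $|f(t)|\ge c|t|$, and then $|\re f(t)|\ge c|t|$ with a smaller $c$. Consequently
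$$\im f(t)\ge\varphi(ct)\ge\tfrac14c|t|\,\omega(c|t|/2).$$
The positive harmonic function $\im f$ majorizes the Poisson integral of its boundary values. Therefore
$$\liminf_{y\to0}\frac{\im f(iy)}y\ge\frac1\pi\int_\R\frac{\im f(t)}{t^2}\,dt=\infty .$$

\subsection*{Proof of (c)}
We use the standard lacunary construction of a nonrectifiable quasicircle (see \cite{Po}), and a variant of the extension formula of Becker and Ahlfors \cite{Be,Ah}. Fix $\epsilon\in(0,1]$ with $1+2\epsilon<L$. Let $\delta\in(0,1/4]$ be small, put
$$g(z)=\delta\sum_{j=0}^\infty e^{i2^jz},\qquad z\in\HH,$$
and let $f$ be a primitive of $e^g$. Since $te^{-t}\le2\int_{t/2}^te^{-s}ds$, we have
\begin{equation}\label{bloch}
y|g'(z)|\le2\delta .
\end{equation}
Hence $|f'|\le Cy^{-2\delta}$ for $y\le1$, while $|f'-1|\le Ce^{-y}$ for $y\ge1$. So $f$ is continuous on $\overline\HH$, and $f(z)-z$ is $2\pi$-periodic and bounded.

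Let $z,\zeta\in\overline\HH$ and $r=|\zeta-z|>0$. Consider the polygon with vertices $z$, $z+ir$, $\zeta+ir$, $\zeta$. By \eqref{bloch}, $|g-g(z+ir)|\le2\delta$ on its middle side. At the points $z+is$ and $\zeta+is$, $0<s\le r$, this difference is at most $2\delta\log(er/s)$. Integrating $f'/f'(z+ir)-1$ along the polygon, we obtain
\begin{equation}\label{affine}
\left|\frac{f(\zeta)-f(z)}{f'(z+ir)}-(\zeta-z)\right|\le\eta r,\qquad\eta=3\left(\frac{e^{2\delta}}{1-2\delta}-1\right).
\end{equation}
Note that $\eta\to0$ as $\delta\to0$. We assume $\eta\le1/2$. Then $f$ is injective, and it is a homeomorphism of $\overline\HH$ onto the closure of the domain $\Omega=f(\HH)$. This domain has infinite area.

Define $\psi:\C\to\C$ by $\psi(w)=w$ for $w\notin\Omega$, and
$$\psi(f(z))=f(z)-(1+\epsilon)iyf'(z),\qquad z\in\HH .$$
It is continuous, because $yf'(z)\to0$ uniformly as $y\to0$. We claim that for small $\delta$
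\begin{equation}\label{retract}
\psi(\C)\cap\Omega=\emptyset .
\end{equation}
Suppose that $\psi(f(z))=f(\zeta)$ with $z,\zeta\in\HH$. Then $r=|\zeta-z|>0$. Put $t=r/y$ and $\lambda=f'(z)/f'(z+ir)$. By \eqref{bloch} and \eqref{affine},
$$|\lambda-1|\le(1+t)^{2\delta}-1,\qquad|\zeta-z+(1+\epsilon)iy\lambda|\le\eta r .$$
It follows that $t/2\le2|\lambda|\le2\sqrt{1+t}$, so $t<17$. But then
$$\epsilon y<\im\bigl(\zeta-z+(1+\epsilon)iy\bigr)\le\bigl(17\eta+2(18^{2\delta}-1)\bigr)y,$$
which is false for small $\delta$. This proves \eqref{retract}.

Put $\varphi(w)=2\psi(w)-w$. Outside $\Omega$ this is the identity. In $\Omega$ we have $\varphi(f(z))=f(z)-(1+\epsilon)(z-\bar z)f'(z)$, and so
$$|\varphi_w|=|\epsilon+2(1+\epsilon)iyg'(z)|\le\epsilon+8\delta,\qquad|\varphi_{\bar w}|=1+\epsilon .$$
Choose $\delta$ so small that also $1+2\epsilon+8\delta\le L$. Then $\varphi$ is $L$-Lipschitz on $\C$, as one sees by cutting a segment at its first and last points outside $\Omega$.

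Let $S\subset\C^2=\R^4$ be the graph of $\varphi$, and identify $\Pi=\{(w,w)\}$ with $\C$ by means of $w$. The orthogonal projection of $(w,\varphi(w))$ onto $\Pi$ is $(w+\varphi(w))/2=\psi(w)$. By \eqref{retract} and Lemma~\ref{flat}, $X=(f,f)$ is a conformal minimizer for $S$ of least area.

It remains to show that $f$ has infinite variation on every open interval $J\subset\R$. Write $e^{g(z)/2}=\sum_{n\ge0}c_ne^{inz}$. All $c_n$ are nonnegative, and $c_{2^j}\ge\delta/2$. By Parseval's identity,
$$\int_0^{2\pi}|f'(x+ir)|\,dx=2\pi\sum_n c_n^2e^{-2nr}\to\infty\quad\text{as }r\to0 .$$
Choose $n$ and a compact interval $J_0\subset J$ of length $2\pi2^{-n}$. Since $|g(z)-g(2^nz)|\le n\delta$, the integral of $|f'(x+ir)|$ over $J_0$ also tends to infinity. On the other hand, \eqref{affine} gives, for small $r$,
$$\int_{J_0}|f'(x+ir)|\,dx\le\frac2r\int_{J_0}|f(x+r)-f(x)|\,dx\le2\operatorname{Var}_Jf .$$
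Hence $\operatorname{Var}_Jf=\infty$.

\subsection*{Proof of (d)}
Take $f$, $\Omega$ and $\psi$ from (c), put $d(w)=\dist(w,\Omega)$, and let
$$S=\{(w,\pm d(w)):w\in\C\setminus\Omega\}\subset\C\times\R .$$
This is the double of the closed topological half-plane $\C\setminus\Omega$, so it is homeomorphic to a plane. By Lemma~\ref{flat}, $X=(f,0)$ is a minimizer for $S$, and we have seen that every subarc of its trace has infinite length.

The mapping $\psi$ is a Lipschitz retraction of $\C$ onto $\C\setminus\Omega$. Applying it to a segment and lifting the image, we join any two points of the same sheet of $S$ by a curve of length at most $C$ times their distance. Now let $p=(w_1,d(w_1))$ and $p'=(w_2,-d(w_2))$, and let $w_0\in\partial\Omega$ be a point nearest to $w_1$. The point $(w_0,0)$ lies on both sheets, and $|w_1-w_0|=d(w_1)\le|p-p'|$. Joining $p$ to $p'$ through this point, we see that $S$ satisfies a chord-arc condition. Theorem~\ref{sharp} is proved.\qed

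\end{document}
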